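\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ol}{\overline}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand\fl[1]{\left\lfloor #1\right\rfloor}
\allowdisplaybreaks

\begin{document}

\title[Andrews' spt-function modulo powers of every prime $\ell\ge5$]{Sharp congruences for Andrews' spt-function\\ modulo powers of every prime $\ell\ge5$}
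\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garvan's congruences for $\spt(n)$ modulo powers of $5$, $7$ and $13$ are extended to all primes $\ell\ge5$, and the exact modulus is found at every level. His congruences for $7$ and $13$ gain one power at every sixth level. For $11$, $17$, $19$ and $23$ there are new three-term congruences with integer coefficients. For $\ell\ge29$ three terms never suffice, while $3+\lfloor \ell/24\rfloor$ terms always do. The proofs compare the action of Atkin's $U$ operator on overconvergent forms of weights $\frac32$ and $-\frac12$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p(n)$ be the partition function, and let $\spt(n)$ count the appearances of the smallest part in all partitions of $n$. Andrews \cite{An} introduced $\spt(n)$ and found that
\[
\spt(5n+4)\equiv0\!\!\pmod 5,\quad \spt(7n+5)\equiv0\!\!\pmod 7,\quad \spt(13n+6)\equiv0\!\!\pmod{13}.
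\]
Throughout, $\ell\ge5$ is prime, $\chi=\leg{12}{\ell}$, and $v$ is the $\ell$-adic valuation. For $b\ge1$ let $\delta_b$ be the least positive solution of $24\delta_b\equiv1\pmod{\ell^b}$, and put
\[
s_b(n)=\spt(\ell^bn+\delta_b).
\]
Garvan \cite{Ga} proved that
\begin{align}
s_{b+2}(n)+5\,s_b(n)&\equiv0\pmod{5^{2b+1}}&&(\ell=5),\label{eq:G5}\\
s_{b+2}(n)+7\,s_b(n)&\equiv0\pmod{7^{\lfloor 3b/2\rfloor+2}}&&(\ell=7),\label{eq:G7}\\
s_{b+2}(n)-13\,s_b(n)&\equiv0\pmod{13^{b+1}}&&(\ell=13).\label{eq:G13}
\end{align}
For every $\ell\ge5$, Ahlgren, Bringmann and Lovejoy \cite[Theorem 1.1]{ABL}, extending work of Ono \cite{On}, showed that
\begin{equation}\label{eq:ABL}
s_{b+2}(n)\equiv\chi\, s_b(n)\pmod{\ell^{\lceil b/2\rceil}}.
\end{equation}
This exponent grows at most half as fast as Garvan's, and they remarked that the connection between the two results was unclear. Belmont, Lee, Musat and Trebat-Leder \cite{BLMT} obtained further relations modulo a fixed power of $\ell$ for large $b$. Rolen \cite[Theorem 1.1]{Ro} has proved that $\ell$ divides all $s_1(n)$ only when $\ell=5$, $7$ or $13$.

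We find the analogue of \eqref{eq:G5}--\eqref{eq:G13} for every $\ell$, together with its exact modulus. The answer is simplest when $\ell\le23$.

\begin{theorem}\label{thm:small}
Let $b\ge1$. In each row of the table, the largest power of $\ell$ that divides the given combination for all $n\ge0$ is $\ell^{e_b+1}$ if $b$ is exceptional, and $\ell^{e_b}$ otherwise.
\[
\begin{array}{c|l|c|l}
\ell&\text{combination}&e_b&\text{exceptional } b\\ \hline
5&s_{b+2}(n)+5\,s_b(n)&2b+1&\text{none}\\
7&s_{b+2}(n)+7\,s_b(n)&\lfloor 3b/2\rfloor+2&0 \bmod 6\\
11&s_{b+4}(n)-12\,s_{b+2}(n)+11\,s_b(n)&2b+1&0,\,3\bmod 10\\
13&s_{b+2}(n)-13\,s_b(n)&b+1&0\bmod 6\\
17&s_{b+4}(n)+18\,s_{b+2}(n)+17\,s_b(n)&b+1&0,\,5\bmod 32\\
19&s_{b+4}(n)+20\,s_{b+2}(n)+19\,s_b(n)&b+1&0,\,23\bmod 36\\
23&s_{b+4}(n)-24\,s_{b+2}(n)+23\,s_b(n)&b+1&0,\,9\bmod 22
\end{array}
\]
\end{theorem}

For the three-term combinations, \eqref{eq:ABL} gives only the exponent $\lceil b/2\rceil+1$. Beyond $23$ that exponent cannot be improved.

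\begin{theorem}\label{thm:large}
If $\ell\ge29$ and $b\ge1$, then the largest power of $\ell$ that divides
$s_{b+4}(n)-\chi(\ell+1)\,s_{b+2}(n)+\ell\, s_b(n)$
for all $n\ge0$ is $\ell^{\lceil b/2\rceil+1}$.
\end{theorem}

A longer combination restores the strength of \eqref{eq:G13}. For $Q=\sum c_iX^i\in\Z_\ell[X]$ put
\[
v_b(Q)=\min_{n\ge0}\ v\Big(\sum_i c_i\,s_{b+2i}(n)\Big).
\]
For $b\ge0$ define
\[
\pi_b=\begin{cases}b&(\ell=5,11),\\ \lfloor b/2\rfloor+1&(\ell=7),\\ 0&(\ell\ge13),\end{cases}
\qquad
n_0=\begin{cases}3&(\ell=5),\\2&(\ell=7,11),\\1&(\ell\ge13).\end{cases}
\]
Ramanujan's congruences, as proved by Watson \cite{Wat} and Atkin \cite{At}, say that $\ell^{\pi_b}$ divides $p(\ell^bn+\delta_b)$ for $b\ge1$. Finally define $\gamma_b\in\Z_\ell$ by
\begin{equation}\label{eq:gamma}
\gamma_{2m}=\left(\frac{2n_0-1}{2n_0+1}\right)^m,\qquad \gamma_{2m+1}=\frac{2n_0-1}{2n_0}\,\gamma_{2m}.
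\end{equation}

\begin{theorem}\label{thm:main}
For each prime $\ell\ge5$ there is a monic $R\in\Z_\ell[X]$, with $R(0)$ a unit, that has the following properties. Its degree $d$ is $0$ if $\ell\le23$, and satisfies $1\le d\le\lfloor\ell/24\rfloor$ if $\ell\ge29$. Put $e_b=d+1+b+\pi_b$ and
\[
Q_\ell(X)=\sum_ic_iX^i=\begin{cases}X-\chi\ell&(\ell=5,7,13),\\ (X-\chi)(X-\chi\ell)\,\ell^dR(X/\ell)&(\text{otherwise}).\end{cases}
\]
\begin{enumerate}
\item[(i)] For $b\ge1$, $n\ge0$ and $N=\ell^bn+\delta_b$,
\[
12\sum_ic_i\,s_{b+2i}(n)\equiv c_0\,(\gamma_b-1)\,(24N-1)\,p(N)\pmod{\ell^{e_b+1}}.
\]
\item[(ii)] For $b\ge1$ we have $v_b(Q_\ell)=e_b+1$ if $\gamma_b\equiv1\pmod\ell$, and $v_b(Q_\ell)=e_b$ otherwise.
\item[(iii)] If $Q\in\Z_\ell[X]$ is not a multiple of $Q_\ell$, then $v_b(Q)\le b/2+O_Q(1)$.
\end{enumerate}
\end{theorem}

By (iii), every recurrence with constant coefficients whose modulus grows faster than that of \eqref{eq:ABL} is a multiple of the one given by $Q_\ell$. For $\ell\ge29$ we construct $R$ as a minimal polynomial and have no closed formula for it. Its degree is $1$ for $29\le\ell\le47$. We do not determine the degree exactly for larger $\ell$.

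As in \cite{On} and \cite{Ga}, we work with
\begin{equation}\label{eq:alpha}
S=\sum_{n\ge1}\spt(n)q^{n-\frac1{24}},\qquad P=\frac1{\eta(z)},\qquad \alpha=12S+\Theta P,
\end{equation}
where $q=e^{2\pi iz}$ and $\Theta=24\,q\frac{d}{dq}$. By Bringmann's work \cite{Br}, $\alpha$ is a mock modular form of weight $\frac32$. The operator $Q_\ell(U^2)$ removes the parts of $\alpha$ of slopes $0$ and $1$. We show that the iterates of what remains agree, to leading order, with $\gamma_b$ times those of $\Theta P$. Since $12S$ is the difference of $\alpha$ and $\Theta P$, this accounts for the factor $\gamma_b-1$.

Calegari \cite{Ca} explained the partition congruences through the slopes of $U^2$ on overconvergent forms. Wang \cite{Wang} has recently developed this point of view for all weakly holomorphic forms with eta-quotient multipliers. He shows that the valuations of the iterates are linear up to an eventually periodic term, and he obtains recurrences by splitting off successive slopes. Our lattices and their splitting are of the same kind. The further ingredients here are the comparison of two weights and the determination of the slope $1$ part, which make the exponents explicit for all $\ell$ and $b$. For a related study of traces of singular moduli at small primes, see Guerzhoy \cite{Gu}.

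Section \ref{sec:U} contains the estimates for $U$ that take the place of modular equations. In Section \ref{sec:mod} we study $U$ modulo $\ell$ and separate the slopes. The congruences are proved in Section \ref{sec:congs}. In Section \ref{sec:short} we prove Theorem \ref{thm:large} and Theorem \ref{thm:main}(iii).

\section{The Atkin operator on overconvergent forms}\label{sec:U}

For a series $f=\sum c(N)q^{N/24}$ over $\Q_\ell$ we put $Uf=\sum c(\ell N)q^{N/24}$ and $v(f)=\inf v(c(N))$. A bar denotes reduction of the coefficients modulo $\ell$, and a congruence with no stated modulus is modulo $\ell$. Let $M_w$ be the module of modular forms of weight $w$ on $\SL_2(\Z)$ over $\Z_\ell$, and let $E_w$ be the Eisenstein series with constant term $1$. We set
\[
E=E_{\ell-1},\qquad E^*=E_2(z)-\ell E_2(\ell z),\qquad Z=\frac{\eta(\ell^2z)}{\eta(z)},\qquad \nu=\fl{\frac{\ell}{24}}.
\]
Recall that $E\equiv1$, $E_{\ell+1}\equiv E_2$, $UE^*=E^*$ and $\Theta P=-E_2P$. Define
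\[
\partial f=\Theta f+E_2(z)f,\qquad \partial^*f=\Theta f+\ell E_2(\ell z)f.
\]
Since $U(g(\ell z)f(z))=g(z)\,Uf(z)$, we have
\begin{equation}\label{eq:commute}
U\Theta=\ell\,\Theta U,\qquad U\partial^*=\ell\,\partial U.
\end{equation}
The letter $\eps\in\{0,1\}$ will record the parity of $b$. Watson's alternating operators $\cU_0f=U(Zf)$ and $\cU_1f=Uf$ satisfy
\begin{equation}\label{eq:alt}
U\left(\frac{f}{\eta(\ell^\eps z)}\right)=\frac{\cU_\eps f}{\eta(\ell^{1-\eps}z)}.
\end{equation}
If $f$ is a power series in $q$, then $\cU_0f=O(q^{\nu+1})$. We put $\kappa_\eps=\pi_{b+1}-\pi_b$ for $b\equiv\eps\pmod2$.

For $k\in\{0,2\}$ and $n\ge0$ let
\[
F^k_n=E^{-n-k/2}\,M_{k+(n+k/2)(\ell-1)}\subset\Z_\ell[[q]].
\]
These modules increase with $n$, starting from $F_0^0=\Z_\ell$ and $F^2_0=M_{\ell+1}/E$. If $F_n^k$ has rank $r$, it has a basis with leading terms $1,q,\dots,q^{r-1}$. Hence $F^k_{n+1}=F^k_n\oplus B^k_{n+1}$, where $B_{n+1}^k$ consists of the elements that are $O(q^r)$. Put $B_0^k=F_0^k$. The dimension formula shows that
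\begin{equation}\label{eq:gap}
F^k_n=F^k_0\quad(n<n_0),\qquad\quad B_n^2\subset q^{\nu+1}\Z_\ell[[q]]\quad(n\ge1).
\end{equation}
A \emph{Katz expansion} is a sum $f=\sum_{n\ge0} f_{[n]}$ with components $f_{[n]}\in B_n^k\otimes\Q_\ell$ tending to $0$. It satisfies $v(f)=\min v(f_{[n]})$, so the components are unique.

The first lemma is a form of the standard estimate for $U$; compare \cite{Wan} and \cite{Wang}.

\begin{lemma}\label{lem:est}
If $i\ge k/2$ and $f\in F^k_i$, then $\cU_\eps f$ has a Katz expansion with
\begin{equation}\label{eq:est}
v\big((\cU_\eps f)_{[n]}\big)\ge\frac k2+\fl{\frac{\ell n-i-1}{\ell+1}-\frac{1-\eps}2}.
\end{equation}
For $k=2$, $\eps=0$ and any $i\ge1$, this also holds when $f$ is a weakly holomorphic form of weight $2$ on $\SL_2(\Z)$ over $\Z_\ell$ with a pole of order at most $(\ell^2-1)/24$. Finally, $E^*$ has a Katz expansion of weight $2$ with $v(E^*_{[n]})\ge\ell n/(\ell+1)$.
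\end{lemma}

\begin{proof}
We evaluate modular forms at an elliptic curve $\cE$ using a generator of its integral invariant differentials, and we put $t=v(E(\cE))$. For rational $0\le r<\ell/(\ell+1)$ let $X(r)$ be the locus $t\le r$, including the cusp. We use two facts from \cite[Proposition 2.6.2, Theorems 3.1 and 3.10.7]{Ka}.
\begin{enumerate}
\item[(a)] A form $g$ of weight $k$ on $X(r)$, defined over $\Q_\ell$, has a Katz expansion. Its least valuation on $X(r)$ is $\min_n\big(v(g_{[n]})-r(n+k/2)\big)$.
\item[(b)] Each $\cE$ in $X(r)$ has a canonical subgroup $H$ of order $\ell$. This embeds $X(r)$ in $X_0(\ell)$, with $\infty$ as its only cusp. If $C\ne H$ is another subgroup of order $\ell$, then $v(E(\cE/C))=t/\ell$. Pullback along $\cE\to\cE/C$ multiplies a generating differential by an element of valuation $t/\ell$. For $\cE\to\cE/H$ this valuation is $1-t$.
\end{enumerate}
The value of $\cU_\eps f$ at $\cE$ is $\ell^{-1}$ times a sum over the subgroups $C\ne H$, which correspond to the points $(z+j)/\ell$. By (b), the quantities $\Delta(\ell z)$ and $\Delta((z+j)/\ell)$ have valuations $-12t$ and $12t/\ell$. So $Z((z+j)/\ell)$ has valuation $-t(\ell+1)/(2\ell)$. For $t>0$ the valuation of $f((z+j)/\ell)$ is at least $kt/\ell-(i+k/2)t/\ell$.

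The form $\cU_\eps f$ has no pole on $X(r)$. Its $q$-expansion is integral, so it is integral on $X(0)$. Its valuation on $X(r)$ is therefore at least
\[
-1-\frac r\ell\left(i-\frac k2+\frac{(1-\eps)(\ell+1)}2\right).
\]
Apply (a) and let $r\to\ell/(\ell+1)$. The $n$th component has valuation at least $\frac k2-1+\frac{\ell n-i}{\ell+1}-\frac{1-\eps}2$. Rounding up to an integer gives \eqref{eq:est}.

For the last claim put $A=\eta(z)^{2\ell}/\eta(\ell z)^2$, a form of weight $\ell-1$ on $\Gamma_0(\ell)$. The substitution $z\mapsto-1/z$, in weight $\ell+1$, takes $E^*A$ to $\pm E^*(z/\ell)\eta(z)^{2\ell}/\eta(z/\ell)^2$. Thus all $\SL_2(\Z)$-translates of $E^*A$ have integral expansions, and $E^*A$ is integral over $\bigoplus M_w$. By (b), $A$ has valuation $t$ at $\cE$, so $E^*$ has valuation at least $-t$. Now apply (a) as before.
\end{proof}

Put $\lambda_\eps(x)=\lfloor(2x+2-\eps)/3\rfloor$. Let $\Lambda_\eps^k$ be the module of Katz expansions $f$ of weight $k$ with
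\[
v(f_{[0]})\ge0,\qquad v(f_{[n_0+x]})\ge\lambda_\eps(x)\quad(x\ge0).
\]
It is a product of copies of $\Z_\ell$, and so is $\ell$-adically complete. For any module $L$ of series we write $L'=\{f\in L: v(f)\ge1\}$. This may be larger than $\ell L$.

\begin{lemma}\label{lem:lattice}
We have
\[
\cU_\eps\Lambda^k_\eps\subset F_0^k+\ell^{k/2+\kappa_\eps}\Lambda^k_{1-\eps},\qquad
\cU_\eps(\Lambda^k_\eps)'\subset F_0^k+\ell^{k/2+\kappa_\eps}(\Lambda^k_{1-\eps})'.
\]
If $f$ is a weakly holomorphic form as in Lemma \ref{lem:est}, then $\cU_0f\in F_0^2+\ell\Lambda_1^2$. Both $\Theta$ and multiplication by $E^*$ map $\Lambda^0_\eps$ into $\Lambda_\eps^2$.
\end{lemma}

\begin{proof}
Write $(\ell-1)n_0-1-\frac12(1-\eps)(\ell+1)=\kappa_\eps(\ell+1)+u_\eps$. For $\ell=5$, $7$, $11$ and $\ell\ge13$ the pair $(u_0,u_1)$ is $(2,5)$, $(7,3)$, $(1,7)$ and $(\frac{\ell-5}2,\ell-2)$. In all cases $u_\eps\ge1+2\eps$. For $x,y\ge0$ and $f\in\ell^{\lambda_\eps(x)}F^k_{n_0+x}$, the estimate \eqref{eq:est} gives
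\begin{align*}
v\big((\cU_\eps f)_{[n_0+y]}\big)-\frac k2-\kappa_\eps&\ge\lambda_\eps(x)+y+\fl{\frac{1+2\eps-x-y}{\ell+1}}\\
&\ge\fl{\frac{1+2\eps+6\lambda_\eps(x)-x+5y}6}.
\end{align*}
When $x=0$ the last expression is at least $\lfloor(2+2\eps+4y)/6\rfloor=\lambda_{1-\eps}(y)$. When $x\ge1$ we have $1+2\eps+6\lambda_\eps(x)-x\ge6$, so it is at least $\max(1,\lambda_{1-\eps}(y))$. Since $\cU_\eps$ preserves integrality, the claims about $\cU_\eps$ follow. The weakly holomorphic form is covered by the case $x=0$.

Let $\vartheta=q\frac d{dq}-\frac w{12}E_2$ be the Serre derivative, which maps $M_w$ to $M_{w+2}$. For $g\in M_{n(\ell-1)}$ we have $\Theta(g/E^n)=24(E\,\vartheta g-ng\,\vartheta E)/E^{n+1}$. Hence $\Theta F_n^0\subset F_n^2$. The claim about $E^*$ follows from $F^2_mF^0_n\subset F^2_{m+n}$, from $v(E^*_{[m]})\ge\lceil2m/3\rceil$, and from $\lambda_\eps(x+m)\le\lambda_\eps(x)+\lceil2m/3\rceil$.
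\end{proof}

We now pass to half-integral weight. For a module $L$ of series, let $L^+$ be the submodule of series in which only positive exponents occur. In weight $-\frac12$ we define
\[
\cP_0=\Lambda_0^0/\eta(z),\qquad \cP_1=\big(\Lambda_1^0/\eta(\ell z)\big)^+,
\]
and in weight $\frac32$ we define
\[
\cL_0=\Lambda_0^2/\eta(z),\qquad \cL_1=\big(\Lambda_1^2/\eta(\ell z)\big)^+,\qquad H_\eps=\big(F_0^2/\eta(\ell^\eps z)\big)^+ .
\]
Observe that $H_\eps'=\ell H_\eps$. We may therefore identify $(H_\eps+\ell\cL_\eps)/\ell\cL_\eps$ with $\ol H_\eps$. Finally put
\[
g_b=\ell^{-\pi_b}U^bP,\qquad \rho_\eps=\frac{2n_0-\eps}{2n_0+1-\eps}\in\Z_\ell .
\]
If $b\ge1$ has parity $\eps$, then $\gamma_b=\rho_\eps\gamma_{b-1}$.

\begin{theorem}\label{thm:U}
The following hold for $\eps=0,1$.
\begin{enumerate}
\item[(i)] $U\cP_\eps\subset\ell^{\kappa_\eps}\cP_{1-\eps}^+$ and $U\cP'_\eps\subset\ell^{\kappa_\eps}\cP'_{1-\eps}$. If $b\ge1$ has parity $\eps$, then $g_b\in\cP_\eps^+$.
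\item[(ii)] $U\cL_\eps\subset H_{1-\eps}+\ell^{1+\kappa_\eps}\cL_{1-\eps}$ and $U\cL'_\eps\subset H_{1-\eps}+\ell^{1+\kappa_\eps}\cL'_{1-\eps}$.
\item[(iii)] The operators $\partial$ and $\partial^*$ map $\cP_\eps$ into $\cL_\eps$. If $g\in\cP_\eps^+$, then
\[
\partial g-\rho_\eps\,\partial^*g\in H_\eps+\cL_\eps'.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The images under $U$ have only positive exponents. In weight $0$ this forces the zeroth Katz component to vanish. In weight $2$ it forces that component to contribute an element of $H_{1-\eps}$, by \eqref{eq:gap}. So the inclusions in (i) and (ii) follow from \eqref{eq:alt} and Lemma \ref{lem:lattice}.

If $\ell\ne7$, then $g_0=P\in\cP_0$. If $\ell=7$, then \eqref{eq:est} with $i=0$ gives
\[
v\big((\cU_01)_{[2+y]}\big)\ge1+\lfloor(1+7y)/8\rfloor\ge1+\lambda_1(y),
\]
so $g_1\in\cP_1$. Induction completes the proof of (i).

For (iii), write $g=G/\eta(\ell^\eps z)$. Then
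\[
\eta(\ell^\eps z)\,\partial g=\Theta G+\eps E^*G,\qquad \eta(\ell^\eps z)\,\partial^*g=\Theta G-(1-\eps)E^*G,
\]
and the first claim follows from Lemma \ref{lem:lattice}. Modulo $\ell$, the series $G$ is a form of weight $n_0(\ell-1)$. Taking $\vartheta$ in that weight, we get
\begin{equation}\label{eq:symbols}
\begin{aligned}
\eta(\ell^\eps z)\,\partial g&\equiv24\,\vartheta G-(2n_0-\eps)E_2G,\\
\eta(\ell^\eps z)\,\partial^*g&\equiv24\,\vartheta G-(2n_0+1-\eps)E_2G.
\end{aligned}
\end{equation}
Thus $\partial g-\rho_\eps\partial^*g$ is congruent to a multiple of $\vartheta G/\eta(\ell^\eps z)$. The reduction of $\vartheta G$ lies in $\ol{F^2_{n_0-1}}=\ol{F^2_0}$ and vanishes at least to the order of $G$. This proves (iii).
\end{proof}

\section{The Atkin operator modulo $\ell$}\label{sec:mod}

Let $\omega(f)$ be the filtration of a modular form modulo $\ell$, that is, the least weight in which it occurs. We need the following facts from \cite[\S\S1.2, 2.2]{Se73} and \cite[\S3]{Ed}.
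\begin{enumerate}
\item[(F1)] In level one, $\omega(Uf)\le\ell+(\omega(f)-1)/\ell$ and $\omega(E_{\ell+1}f)=\omega(f)+\ell+1$.
\item[(F2)] In level prime to $\ell$, if $\ell\nmid\omega(f)$ then $\omega(\Theta f)=\omega(f)+\ell+1$.
\item[(F3)] If $f$ is a cuspidal eigenform of level prime to $\ell$, with $Uf=0$ and $\omega(f)=w$ where $3\le w\le\ell-1$, then $\omega(\Theta^{\ell+1-w}f)=\ell+3-w$.
\end{enumerate}
Define three modules, each indexed by its weight:
\[
\cS_{\ell/2}=\eta^{\ell-24\nu}M_{12\nu},\qquad \cS_{\ell/2\pm1}=\eta^{24(\nu+1)-\ell}M_{\ell\pm1-12(\nu+1)}.
\]
Since $\eta(\ell z)\equiv\eta^\ell$, we have $\ol H_1=\ol\cS_{\ell/2+1}$. For $\ell\ge13$ we also have $\ol\cP_1=\ol\cS_{\ell/2-1}$.

\begin{lemma}\label{lem:bij}
The operator $U$ is bijective on $\ol M_{\ell+1}$. The operator $U^2$ is bijective on $\ol\cS_{\ell/2+1-t}$ for $t=0,1,2$.
\end{lemma}

\begin{proof}
If $Uf=0$ modulo $\ell$, then $\Theta^{\ell-1}f=f$. By (F2) this is impossible when $\omega(f)=\ell+1$. Since $M_2=0$, the first claim follows.

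Yang \cite[Theorem 1]{Ya} proved the following for $(r,6)=1$, $0<r<24$ and even $s\ge0$. Over $\mathbb C$, the Hecke module $\eta^rM_s$ is isomorphic to the twist by $\leg{12}{\cdot}$ of the space of newforms of weight $r+2s-1$ on $\Gamma_0(6)$ whose Atkin--Lehner eigenvalues at $2$ and $3$ are $-\leg8r$ and $-\leg{12}r$.

When one of our three modules is nonzero its weight is at least $\frac52$, so $T(\ell^2)\equiv U^2$ on it. Suppose that $U^2$ is not bijective. Then there is such a newform $\sum a_nq^n$, of weight $\ell+1-2t$, whose reduction $f$ at some prime above $\ell$ has $Uf=0$. Here $r\equiv\pm\ell\pmod{24}$, so
\[
a_p=\leg p\ell p^{(\ell-1)/2-t}\equiv p^{-t}\quad(p=2,3),\qquad a_4=a_2^2 .
\]
If $t=0$, then $\omega(f)=\ell+1$ because $S_2(\Gamma_0(6))=0$, and we have just excluded this. If $t=1$ or $2$, then (F3) shows that
\[
\sum n^{2t}a_nq^n\equiv q+2^tq^2+3^tq^3+4^tq^4+\cdots
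\]
is the reduction of a cusp form of weight $2+2t$ on $\Gamma_0(6)$.

The space $S_4(\Gamma_0(6))$ is spanned by
\[
\big(\eta(z)\eta(2z)\eta(3z)\eta(6z)\big)^2=q-2q^2-3q^3+4q^4+\cdots,
\]
so $t\ne1$. The space $S_6(\Gamma_0(6))$ has the basis
\[
q-6q^2+9q^3+4q^4+\cdots,\quad q^2-6q^4+\cdots,\quad q+4q^2-9q^3+16q^4+\cdots,
\]
which remains independent modulo $\ell$. So every form $\sum u_nq^n$ in its reduction satisfies $u_4=4u_1-6u_2-4u_3$. For $t=2$ this would give $16\equiv-56$, which is false for $\ell\ge5$.
\end{proof}

\begin{corollary}\label{cor:g}
Let $b\ge1$ have parity $\eps$. Then $\Theta g_b\not\equiv0$, and $E_2(\ell z)g_b$ is not congruent to any element of $\ell^{-1}\cL'_\eps$.
\end{corollary}

\begin{proof}
We first check that $g_b\not\equiv0$. For $\ell\ge13$, Ahlgren and Boylan \cite[Theorem 1]{AB} proved that $g_1\not\equiv0$. Lemma \ref{lem:bij} then gives the claim for all odd $b$, and hence for all $b$.

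For $\ell=5,7,11$ the claim is the classical sharpness of Ramanujan's congruences, which can be seen as follows. The reductions of $\cP_0^+$ and $\cP_1^+$ are one-dimensional, and $\ell^{-\kappa_\eps}U$ induces linear maps between them by Theorem \ref{thm:U}(i). So it is enough to have $v(p(\delta_b))=\pi_b$ for $b=1,2,3$. The values are
\begin{align*}
p(4)&=5,& p(24)&=63\cdot5^2,& p(99)&=1353839\cdot5^3,\\
p(5)&=7,& p(47)&=2546\cdot7^2,& p(243)&\equiv5\cdot7^2\pmod{7^3},\\
p(6)&=11,& p(116)&=9825688\cdot11^2,& p(721)&\equiv9\cdot11^3\pmod{11^4}.
\end{align*}

Thus $G=\eta(\ell^\eps z)g_b$ reduces to a nonzero cusp form, and $\omega(G)=n_0(\ell-1)$ by \eqref{eq:gap}. By (F1), $E_2G$ has larger filtration than $\vartheta G$. Since $\ell\nmid2n_0+1-\eps$, equation \eqref{eq:symbols} shows that $\Theta g_b\equiv\partial^*g_b\not\equiv0$.

Likewise $E_2(\ell z)G\equiv E_{\ell+1}^\ell G$ has filtration $2+(n_0+\ell+2)(\ell-1)$. But $\lambda_\eps(x)\ge2$ for $x\ge3$. So every element of $\ell^{-1}(\Lambda^2_\eps)'$ is congruent to an element of $F^2_{n_0+2}$, and has filtration at most $2+(n_0+3)(\ell-1)$.
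\end{proof}

By Theorem \ref{thm:U}(ii), $U$ maps $\ol H_\eps$ to $\ol H_{1-\eps}$. Let $K$ be the kernel of $U$ on $\ol H_0$. Lemma \ref{lem:bij} shows that $U$ is injective on $\ol H_1$ and that
\begin{equation}\label{eq:K}
\ol H_0=U\ol H_1\oplus K,\qquad \dim K=\dim\ol H_0-\dim\ol H_1=\nu.
\end{equation}
We describe $K$ using a duality of Zagier's type \cite{Za}. Dual families of this kind were applied to $\spt(n)$ by Ahlgren and Kim \cite{AK}.

Consider the series $f$ such that $\eta f$ is a weakly holomorphic form of weight $2$ on $\SL_2(\Z)$. Each of them is determined by its principal part. They are preserved by the Hecke operator (see \cite[\S2]{Ya} and \cite{AK})
\begin{equation}\label{eq:Hecke}
T(\ell^2)f=U^2f+\chi\,\cX f+\ell f(\ell^2z),
\end{equation}
where $\cX$ multiplies $q^{N/24}$ by $\leg{-N}\ell$. For each $m>1$ with $m\equiv1\pmod{24}$, exactly one of them has the shape
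\[
W_m=q^{-m/24}+O(q^{-1/24}),
\]
and it lies in $E_4^2E_6\eta^{-25}\Z[j]$. A weakly holomorphic form of weight $2$ has constant term $0$. Applying this to $\eta W_m$ shows that $W_m$ has no term in $q^{-1/24}$ unless $m$ is a square.

Put
\[
\tau=\ell^{-1}U^2,\qquad r_i=\ell-24i,\qquad Y_i=U^2W_{\ell r_i}\qquad(0\le i\le\nu).
\]
Lemma \ref{lem:lattice} gives
\begin{equation}\label{eq:Y}
\eta(\ell z)\,UW_{\ell r_i}=q^i+O(q^{\nu+1})\in F_0^2+\ell\Lambda_1^2,\qquad \eta Y_i\in F_0^2+\ell^{1+\kappa_1}\Lambda_0^2 .
\end{equation}
Here $\eta Y_i$ is the image of the first series under $U$.

\begin{lemma}\label{lem:K}
The reductions of $Y_1,\dots,Y_\nu$ form a basis of $K$. There is an invertible matrix $(\mu_{ih})_{1\le i,h\le\nu}$ over $\F_\ell$ such that $\tau Y_i\equiv\sum_h\mu_{ih}Y_h$.
\end{lemma}

\begin{proof}
Let $r=r_i$ with $i\ge1$. Comparing principal parts gives
\[
T(\ell^2)W_{\ell r}=\ell W_{\ell^3r},\qquad T(\ell^2)W_{\ell^3r}=W_{\ell r}+\ell W_{\ell^5r}.
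\]
Since $U\cX=0$, it follows from \eqref{eq:Hecke} that
\begin{equation}\label{eq:twist}
Y_i\equiv-\chi\,\cX W_{\ell r},\qquad \tau Y_i=U^2W_{\ell^3r}-W_{\ell r}\equiv-\chi\,\cX W_{\ell^3r}.
\end{equation}
By \eqref{eq:Y} and \eqref{eq:twist}, the series $\ol Y_1,\dots,\ol Y_\nu$ lie in $K$. They are independent because $U$ is injective on $\ol M_{\ell+1}$. By \eqref{eq:K} they form a basis.

Let $N>0$ with $N\equiv-1\pmod{24}$ and $\ell\nmid N$. Choose
\[
G_N=q^{-N/24}+\sum_{m>0}c_N(m)q^{m/24}\in\eta\,\Z[j].
\]
The constant term of $G_NW_m$ vanishes. So for nonsquare $m$ the coefficient of $q^{N/24}$ in $W_m$ is $-c_N(m)$.

We claim that $\ol{UG_N}\in\ol\cS_{\ell/2}$. The form $\eta^{\ell^2N}G_N$ lies in $M_w$ with $w=(\ell^2N+1)/2$, and its image under $U$ is congruent to $\eta^{\ell N}UG_N$. By (F1) this image has filtration less than $\ell+\ell N/2$. Since $w\equiv\ell(N+1)/2\pmod{\ell-1}$, the image lies in $\ol M_{\ell(N+1)/2}$. The claim follows because $UG_N$ has only positive exponents.

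Now $\eta^\ell\equiv\eta(\ell z)$ and $U^2\eta(\ell z)=\chi\,\eta(\ell z)$. By Lemma \ref{lem:bij}, $U^2$ is bijective on $\ol\cS_{\ell/2}/\F_\ell\,\eta^\ell$. The coefficients of $q^{r_i/24}$, $1\le i\le\nu$, are coordinates on this quotient. Let $(\mu_{ih})$ be the matrix of $U^2$ in these coordinates. Applying it to $UG_N$ gives
\[
c_N(\ell^3r_i)\equiv\sum_h\mu_{ih}\,c_N(\ell r_h)
\]
for all $N$ as above. Thus $\cX W_{\ell^3r_i}\equiv\sum_h\mu_{ih}\cX W_{\ell r_h}$, and \eqref{eq:twist} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:split}
There is a $U^2$-stable decomposition $\cL_0=\cA\oplus\cC\oplus\cN$ with the following properties.
\begin{enumerate}
\item[(i)] $\cA+\cC+\ell\cL_0=H_0+\ell\cL_0$, and reduction gives isomorphisms $\cA/\ell\cA\cong U\ol H_1$ and $\cC/\ell\cC\cong K$.
\item[(ii)] $U^2$ is an automorphism of $\cA$, $\tau$ is an automorphism of $\cC$, and $\tau\cN\subset\ell\cN$.
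\item[(iii)] $U(\cC\oplus\cN)\subset\ell\cL_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the ordinary projector twice. Let $\psi$ be an endomorphism of a complete torsion-free $\Z_\ell$-module $L$. Suppose that the image $I$ of $\psi$ on $L/\ell L$ is finite and that $\psi$ is bijective on $I$. Then $\psi^{m+1}\equiv\psi$ for some $m\ge1$, and the powers $\psi^{m\ell^j}$ converge to an idempotent congruent to $\psi^m$. This gives a $\psi$-stable decomposition $L=L_1\oplus L_2$ in which $L_1/\ell L_1=I$, $\psi$ is an automorphism of $L_1$, and $\psi L_2\subset\ell L_2$.

By Theorem \ref{thm:U}(ii) and Lemma \ref{lem:bij}, this applies to $U^2$ on $\cL_0$ with $I=U\ol H_1$. We obtain $\cL_0=\cA\oplus\cB$ with $\tau\cB\subset\cB$.

Let $f\in\cB$. Then $Uf\in H_1+\ell\cL_1$ and $U^2f\equiv0$. Since $U$ is injective on $\ol H_1$, we get $Uf\in\ell\cL_1$. Hence $\tau f\in U\cL_1\subset H_0+\ell\cL_0$. As $\tau f\in\cB$, we also have $U\tau f\equiv0$. So the image of $\tau$ on $\cB/\ell\cB$ is contained in $K$.

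For $i\ge1$ write $Y_i=a_i+b_i$ with $a_i\in\cA$ and $b_i\in\cB$. Since $U^2Y_i\equiv0$, we have $a_i\in\ell\cA$. Thus the classes of the $b_i$ form a basis of $K$. The series $\tau a_i$ reduces into $U\ol H_1$, while $\tau b_i$ and $\tau Y_i$ reduce into $K$. By \eqref{eq:K} and Lemma \ref{lem:K}, $\tau b_i\equiv\sum_h\mu_{ih}b_h$. So the construction applies to $\tau$ on $\cB$ with $I=K$, and gives $\cB=\cC\oplus\cN$.
\end{proof}

Put $\cN_0=\cN$ and $\cN_1=\{f\in\cL_1:Uf\in\cN\}$. Then $U\cN_\eps\subset\cN_{1-\eps}$, and $\cL_\eps/\cN_\eps$ is torsion-free.

\begin{lemma}\label{lem:key}
Suppose that $f\in\cN_\eps$ and $f\equiv h+\Theta g$, where $h\in H_\eps$ and $g\in\cP_\eps$. Then $h\in\ell H_\eps$.
\end{lemma}

\begin{proof}
If $\eps=1$, then $Uf\in\cN\cap(H_0+\ell\cL_0)=\ell\cN$. By \eqref{eq:commute} we get $Uh\equiv0$, and so $h\equiv0$.

Let $\eps=0$. Write $f=a+c+\partial^*g+\xi$ with $a\in\cA$, $c\in\cC$, $a+c\equiv h$ and $\xi\in\cL_0'$. Since $U\xi\equiv0$, Theorem \ref{thm:U}(ii) gives $U\xi\in\ell(H_1+\cL_1')$. By \eqref{eq:commute} and Theorem \ref{thm:U}(iii),
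\[
U\partial^*g=\ell\,\partial Ug\in\ell\,(H_1+\partial^*\cP_1+\cL_1').
\]
Applying $U$ once more, we see that $\tau(\partial^*g+\xi)$ is integral and reduces into $U\ol H_1$.

Now $\tau f\equiv0$ and $\tau c$ is integral. Hence $\tau a$ is integral, which means that $a\in\ell\cA$. It follows that $\tau c$ reduces into $K\cap U\ol H_1=0$. So $c\in\ell\cC$ and $h\equiv0$.
\end{proof}

\section{The Congruences}\label{sec:congs}

\subsection{The function $\alpha$ modulo powers of $\ell$}

Ono \cite[Theorem 2.2]{On} proved that
\[
\eta^{\ell^2}\big(T(\ell^2)\alpha-\chi(\ell+1)\alpha\big)\in M_{(\ell^2+3)/2},
\]
with $T(\ell^2)$ given by \eqref{eq:Hecke}. Since $\alpha=-q^{-1/24}+\cdots$, the expression in parentheses is $-\ell W_{\ell^2}$. Applying $U^2$, we find that
\begin{equation}\label{eq:three}
(U^2-\chi)(U^2-\chi\ell)\,\alpha=-\ell\,Y_0 .
\end{equation}
By \eqref{eq:ABL}, \eqref{eq:alpha} and \eqref{eq:commute}, $U^b(U^2-\chi)\alpha\to0$ as $b\to\infty$. So $U^bY_0\to0$, and $Y_0$ has no component in $\cA$. We write
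\[
Y_0=Y_\cC+Y_\cN,\qquad Y_\cC\in\cC,\quad Y_\cN\in\cN .
\]
Let $R\in\Q_\ell[X]$ be the monic polynomial of least degree with $R(\tau)Y_\cC=0$, and let $d=\deg R$. It divides the characteristic polynomial of an automorphism of $\cC\cong\Z_\ell^\nu$. Hence $R\in\Z_\ell[X]$, $R(0)$ is a unit, and $d\le\nu$. For all $\ell\ge5$ put
\[
Q^*(X)=(X-\chi)(X-\chi\ell)\,\ell^dR(X/\ell).
\]
With $e_b=d+1+b+\pi_b$, define $\phi_b$ for $b\ge0$ by
\begin{equation}\label{eq:phi}
U^bQ^*(U^2)\,\alpha=\frac{R(0)}{1-\ell}\,\ell^{e_b}\phi_b .
\end{equation}

\begin{theorem}\label{thm:alpha}
If $b\ge0$ has parity $\eps$, then $\phi_b-\gamma_b\,\partial^*g_b\in\cL_\eps'$.
\end{theorem}

We first locate the two components of $Y_0$.

\begin{lemma}\label{lem:Y0}
We have $Y_\cN\equiv E_2/\eta$. If $\ell\ge29$, then $Y_\cC\not\equiv0$, and so $d\ge1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lattice}, $E^*\in\Lambda^2_1$, and therefore $E^*=UE^*\in F_0^2+\ell^{1+\kappa_1}\Lambda_0^2$. By \eqref{eq:Y}, $\eta Y_0$ lies in the same module and has constant term $1$. Since $\partial^*P=-E^*/\eta$, we obtain
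\begin{equation}\label{eq:start}
(1-\ell)Y_0+\partial^*P\in H_0+\ell^{1+\kappa_1}\cL_0 .
\end{equation}
Also $Y_\cC\in H_0+\ell\cL_0$. Thus $Y_\cN\equiv h-\Theta P$ for some $h\in H_0$. Lemma \ref{lem:key} gives $Y_\cN\equiv-\Theta P=E_2/\eta$.

Suppose that $Y_\cC\equiv0$. Then $\eta Y_0\equiv E_2\equiv UE_2$. Since $U$ is injective on $\ol M_{\ell+1}$, it follows from \eqref{eq:Y} that
\[
1+O(q^{\nu+1})=\eta(\ell z)\,UW_{\ell^2}\equiv E_2=1-24q-\cdots .
\]
This forces $\nu=0$, that is, $\ell\le23$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
By \eqref{eq:three} and the choice of $R$,
\[
\phi_0=-(1-\ell)\,\ell^{-\pi_0}R(0)^{-1}R(\tau)Y_\cN,\qquad \phi_{b+1}=\ell^{-1-\kappa_\eps}U\phi_b .
\]
In particular $\phi_b\in\cN_\eps\otimes\Q_\ell$ for every $b$.

We begin with $b=0$. If $\ell\ne7$, then $\phi_0$ and $\partial^*g_0=\partial^*P$ lie in $\cL_0$. They are congruent, by Lemma \ref{lem:Y0} and because $\tau\cN\subset\ell\cN$. If $\ell=7$, then $H_0=0$, $R=1$ and $\pi_0=\kappa_1=1$. In this case \eqref{eq:start} gives $\phi_0-\partial^*g_0\in7\cL_0$.

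Now suppose that $\phi_b=\gamma_b\partial^*g_b+\xi$ with $\xi\in\cL_\eps'$. By \eqref{eq:commute} and Theorem \ref{thm:U},
\[
\phi_{b+1}=\gamma_b\,\partial g_{b+1}+\ell^{-1-\kappa_\eps}U\xi=\gamma_{b+1}\partial^*g_{b+1}+h+\xi_1,
\]
where $h\in H_{1-\eps}\otimes\Q_\ell$ and $\xi_1\in\cL'_{1-\eps}$. Suppose that $v(h)=-t\le0$. Then $\ell^t\phi_{b+1}$ lies in $\cL_{1-\eps}$, and hence in $\cN_{1-\eps}$. It is congruent to $\ell^th+\Theta(\ell^t\gamma_{b+1}g_{b+1})$ with $\ell^th\not\equiv0$, contrary to Lemma \ref{lem:key}. So $h\in\ell H_{1-\eps}\subset\cL'_{1-\eps}$, and the induction is complete.
\end{proof}

\subsection{The SPT-function modulo powers of $\ell$}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (i) and (ii)]
The claims about $R$ and $d$ were proved above. Let $b\ge1$ have parity $\eps$. The integer $r=(24\delta_b-1)/\ell^b$ depends only on $\eps$, and $U^bS=\sum_{n\ge0}s_b(n)q^{n+r/24}$. Hence $v_b(Q)=v(U^bQ(U^2)S)$ for every $Q$.

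By \eqref{eq:commute} we have $U^bQ^*(U^2)\Theta P=\ell^{e_b}\Theta\tilde g_b$, where
\[
\tilde g_b=(1-\chi\ell^2U^2)(1-\chi\ell U^2)R(\ell U^2)\,g_b\in R(0)g_b+\ell\cP_\eps .
\]
Subtract this from \eqref{eq:phi} and use $\Theta=\partial^*-\ell E_2(\ell z)$. The result is
\begin{equation}\label{eq:final}
12\,U^bQ^*(U^2)S=\ell^{e_b}\big(\xi+\ell E_2(\ell z)\tilde g_b\big),\qquad \xi=\frac{R(0)}{1-\ell}\phi_b-\partial^*\tilde g_b .
\end{equation}
By Theorems \ref{thm:U}(iii) and \ref{thm:alpha}, $\xi\in\cL_\eps$ and $\xi\equiv R(0)(\gamma_b-1)\Theta g_b$. Since $Q^*(0)=\ell^{d+1}R(0)$, we get
\[
12\,U^bQ^*(U^2)S\equiv Q^*(0)\,(\gamma_b-1)\,U^b\Theta P\pmod{\ell^{e_b+1}}.
\]
This is (i) for the polynomial $Q^*$.

If $\gamma_b\not\equiv1$, then $v_b(Q^*)=e_b$ by the first claim of Corollary \ref{cor:g}. If $\gamma_b\equiv1$, then $\xi\in\cL_\eps'$. In that case \eqref{eq:final} is $\ell^{e_b+1}$ times an integral series congruent to $\ell^{-1}\xi+R(0)E_2(\ell z)g_b$. This is nonzero modulo $\ell$ by the second claim of Corollary \ref{cor:g}. So (ii) holds for $Q^*$.

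We have $Q_\ell=Q^*$ unless $\ell=5$, $7$ or $13$. For these three primes put $D_b=U^b(U^2-\chi\ell)S$. Then $D_{b+2}-\chi D_b=U^bQ^*(U^2)S$, and $D_b\to0$ by \eqref{eq:G5}--\eqref{eq:G13}. Therefore
\[
D_b=-\sum_{m\ge0}\chi^{m+1}U^{b+2m}Q^*(U^2)S\equiv-\chi\,U^bQ^*(U^2)S\pmod{\ell^{e_b+2}}.
\]
Since $Q_\ell(0)=-\chi Q^*(0)$, both (i) and (ii) carry over to $Q_\ell$.
\end{proof}

\subsection{The SPT-function modulo powers of the primes up to $23$}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Here $d=0$, and the combinations in the table are those given by $Q_\ell$. It remains to solve $\gamma_b\equiv1\pmod\ell$ using \eqref{eq:gamma}.

For $\ell=5$ we have $\gamma_b\equiv0$ for all $b\ge1$. For $\ell=7$ we have $\gamma_{2m}\equiv2^m$ and $\gamma_{2m+1}\equiv-2^m$, so the condition is $6\mid b$. For $\ell=11$ we have $\gamma_{2m}\equiv5^m$ and $\gamma_{2m+1}\equiv5^{m-1}$. As $5$ has order $5$, the condition is $b\equiv0,3\pmod{10}$.

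For $\ell\ge13$ the condition is $3^m\equiv1$ when $b=2m$, and $2\cdot3^m\equiv1$ when $b=2m+1$. Modulo $13$, $17$, $19$ and $23$ the order of $3$ is $3$, $16$, $18$ and $11$. The congruence $2\cdot3^m\equiv1$ has no solution modulo $13$. For the other three primes its least solutions are $m=2$, $11$ and $4$.
\end{proof}

For example, when $\ell=11$ and $b=1$, Theorem \ref{thm:main}(i) reads
\begin{multline*}
\spt(161051n+87236)-12\,\spt(1331n+721)+11\,\spt(11n+6)\\
\equiv5\cdot11^2\,(n+1)\,p(11n+6)\pmod{11^4}.
\end{multline*}

\section{Other recurrences for the spt-function}\label{sec:short}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Theorem \ref{thm:split} gives $v(U^bY_\cN)\ge b$. So by \eqref{eq:commute} and \eqref{eq:three},
\begin{equation}\label{eq:large}
12\,U^b(U^2-\chi)(U^2-\chi\ell)S\equiv-\ell\,U^bY_\cC\pmod{\ell^{b+1}}.
\end{equation}
By Lemma \ref{lem:Y0} and Theorem \ref{thm:split}, $v(U^{2m}Y_\cC)=m$ and $v(U^{2m+1}Y_\cC)\ge m+1$. Since $U$ does not lower valuations, $v(U^bY_\cC)=\lceil b/2\rceil$ for all $b$. For $b\ge2$ this is less than $b$, and the theorem follows. For $b=1$ the left side of \eqref{eq:large} has valuation at least $2$. Its image under $U$ has valuation exactly $2$, by the case $b=2$, so equality holds.
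\end{proof}

\begin{lemma}\label{lem:nonmod}
The reduction of $\eta\,(U^2-\chi)\alpha$ does not lie in $\ol M_{\ell+1}$.
\end{lemma}

\begin{proof}
Garvan \cite[Corollary 4.2]{Ga} showed that $\ol{US}\in\ol\cS_{\ell/2+1}=\ol H_1$. Hence $\eta\,U^2\alpha\equiv12\,\eta\,U^2S$ reduces into $\ol M_{\ell+1}$. If the lemma were false, then $12\,\eta S=\eta\alpha+E_2$ would be congruent to a cusp form of weight $\ell+1$. By a theorem of Serre \cite[\S6.4]{Se76}, such a form is annihilated modulo $\ell$ by $T(p)$ for infinitely many primes $p$. For these $p$ its coefficient of $q^p$ is divisible by $\ell$.

On the other hand, Andrews' generating function \cite[Theorem 4]{An} gives
\[
\eta S=\sum_{n\ge1}\frac{nq^n}{1-q^n}+\sum_{n\ge1}\sum_{m\ge0}(-1)^n(2m+1)\,q^{n(3n+2m+1)/2}.
\]
For a prime $p\ge7$ the coefficient of $q^p$ is $(p+1)-(2p-3)+(p-6)=-2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (iii)]
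Suppose that $v_b(Q)-b/2$ is not bounded above. We show that $Q_\ell$ divides $Q$. The sequence $v_b(Q)$ is nondecreasing. So it tends to infinity, and $v_{2m}(Q)-m\to\infty$ along some sequence of integers $m$.

First let $\ell\ne5,7,13$. Both $U^bQ(U^2)S$ and $U^b(U^2-\chi)S$ tend to $0$, and hence so does $Q(\chi)U^bS$. By \eqref{eq:ABL}, $U^{2m+1}S\equiv\chi^mUS$, and $US\not\equiv0$ by Rolen's theorem \cite[Theorem 1.1]{Ro}. Therefore $Q(\chi)=0$.

Now let $\ell\ge5$ be arbitrary, and put $\beta=(U^2-\chi)\alpha$. By \eqref{eq:three}, $(\tau-\chi)\beta=-Y_0$. Hence
\begin{equation}\label{eq:beta}
\tau^m\beta=\chi^m\beta-\sum_{i=0}^{m-1}\chi^{m-1-i}\,\tau^iY_0 .
\end{equation}
By Theorem \ref{thm:split} and Lemma \ref{lem:Y0}, each $\eta\,\tau^iY_0$ is integral and reduces into $\ol M_{\ell+1}$.

Write $Q(\ell X)=\mu+(X-\chi)Q_1(X)$ with $\mu\in\Z_\ell$. Since $\tau^m\Theta P\to0$, our assumption shows that $\tau^mQ(U^2)\beta\to0$ along the chosen sequence. Also $\tau^mY_\cN\to0$. So along that sequence
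\[
\mu\,\tau^m\beta-\tau^mQ_1(\tau)Y_\cC\longrightarrow0 .
\]
Suppose that $\mu\ne0$. Then for some $m$ the integral series $\tau^m\beta$ is congruent to an element of $\cC\otimes\Q_\ell$. That element is integral, so it lies in $\cC$ and reduces into $K$. By \eqref{eq:beta}, $\eta\beta$ then reduces into $\ol M_{\ell+1}$, contrary to Lemma \ref{lem:nonmod}.

Hence $\mu=0$. Since $\tau$ preserves valuations on $\cC$, we conclude that $Q_1(\tau)Y_\cC=0$, so that $R$ divides $Q_1$. Thus $(X-\chi\ell)\,\ell^dR(X/\ell)$ divides $Q$. All roots of this factor have valuation $1$, so it is coprime to $X-\chi$. It follows that $Q_\ell$ divides $Q$.
\end{proof}

\end{document}
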